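\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\ord}{ord}

\title{Families of numerical semigroups with six generators\\
and decreasing Hilbert function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct numerical semigroups with six generators whose Hilbert function
decreases, such as $\langle 91,96,102,212,246,248\rangle$. The record had
stood at ten generators since 1975, and the existence of such semigroups was
open in embedding dimensions $4$ to~$9$. We settle dimensions $6$, $7$, $8$
and~$9$. In every embedding dimension $e\ge6$, we show that the Hilbert
function can drop by any prescribed amount at arbitrarily many consecutive
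levels. Dimensions $4$ and~$5$ remain open.

The construction starts from a collision-free semigroup built on a $B_h$~set
and covers its unused residues with three translates of a sumset.
\end{abstract}

\section{Introduction}

A \emph{numerical semigroup} $S$ is a set of non-negative integers that
contains~$0$, is closed under addition and misses finitely many of them. It
has a unique minimal generating set, whose elements we simply call the
\emph{generators}. Their number~$e$ is the \emph{embedding dimension} and the
smallest one,~$m$, is the \emph{multiplicity}. The \emph{order} $\ord_S(s)$ of
an element~$s$ is the largest number of terms in an expression of~$s$ as a sum
of generators. The \emph{Hilbert function} of~$S$ is:
\[H_S(n) = \#\{s\in S \mid \ord_S(s) = n\}.\]
For any field~$K$, this equals $\dim_K \mathfrak m^n/\mathfrak m^{n+1}$, where
$\mathfrak m$ is the maximal ideal of $K[[t^s : s\in S]]$, the completed local
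ring of a monomial curve in affine $e$-space. We have $H_S(1) = e$, and
$H_S(n) = m$ for large~$n$. We say that $H_S$ \emph{decreases at level~$n$} if
$H_S(n) < H_S(n-1)$.

A question going back to Sally asks how small the embedding dimension of a
one-dimensional Cohen--Macaulay local ring must be to rule out such a decrease.
Elias~\cite{elias} proved that $e\le3$ is enough. Reduced rings with decreasing
Hilbert function were built by Orecchia~\cite{orecchia} for $e\ge5$ and by
Gupta and Roberts~\cite{gupta-roberts} for $e=4$, but these are not semigroup
rings.

For numerical semigroups, Herzog and Waldi~\cite{herzog-waldi} gave an example
with $e = 10$ in 1975. Molinelli and Tamone~\cite{molinelli-tamone} found
another one, also with $e=10$:
\begin{equation}\label{mt}
\langle 13,19,24,44,49,54,55,59,60,66\rangle.
\end{equation}
To our knowledge, no example with fewer generators has appeared. D'Anna,
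Di~Marca and Micale~\cite{ddm} state the range $4\le e\le 9$ as an open
problem. Work in this range has gone towards proving that the Hilbert function
does not decrease, mostly for special classes with
$e=4$~\cite{arslan-mete,cjz,sahin}. Oneto, Strazzanti and Tamone~\cite{ost}
obtain decreases of unbounded size and at high levels, even for symmetric
semigroups, but their constructions need more and more generators to do so.

In this work, we solve the problem for $6\le e\le9$. Our first example is:
\[S = \langle 91,96,102,212,246,248\rangle,\qquad H_S(8) = 81,\qquad
H_S(9) = 80.\]
It belongs to a family with $e=6$ in which both the size and the length of the
decrease are unbounded, and the same holds for every fixed $e\ge 6$
(Theorems~\ref{thm:six} and~\ref{thm:all}). We do not settle the cases $e=4$
and $e=5$. No proof or example below depends on a computer calculation.

The construction has two parts. The first comes from Bacher's study of Eliahou
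semigroups~\cite{bacher}. Recall that a \emph{$B_h$~set} is a set whose sums
of~$h$ elements are pairwise distinct up to the order of the terms; such sets
were applied to Wilf's conjecture by Eliahou and
Fromentin~\cite{eliahou-fromentin}. Bacher considers \emph{collision-free}
semigroups, in which the short sums of a few small generators all fall into
different classes modulo~$m$. These sums can then be counted with binomial
coefficients. Each class that they miss is filled by a large generator of its
own.

The second part is a covering argument that makes most large generators
unnecessary. A single generator~$w$, added to the sums of $n-1$ small
generators, reaches about $n^2/2$ classes. We show that three well-placed
generators reach all the missing classes while the small generators are still
free of collisions. From that level on, the Hilbert function is~$m$ minus a
count of sums, and this count is growing.

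Section~\ref{sec:preliminaries} extends the order to all integers.
Section~\ref{sec:bases} builds the collision-free semigroups that we start from.
Section~\ref{sec:hilbert} computes the Hilbert function after large generators
are adjoined. Section~\ref{sec:families} gives the families with decreasing
Hilbert function and discusses the remaining cases.

\section{Preliminaries} \label{sec:preliminaries}

\subsection{Bases}

Let $T$ be a numerical semigroup with multiplicity~$m$. Its \emph{Ap\'ery set}
$\Omega$ consists of the smallest element of~$T$ in each class modulo~$m$. We
write $\alpha(d)$ for the number of elements of~$\Omega$ of order~$d$, so the
numbers $\alpha(d)$ sum to~$m$. We call \emph{gap} any integer outside~$T$.

\begin{definition}
We say that $T$ is a \emph{base} if $\ord_T(s+m) = \ord_T(s)+1$ for all
$s\in T$.
\end{definition}

By a criterion of Garcia~\cite{garcia}, this says that the tangent cone of~$T$
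is Cohen--Macaulay. We only use the condition as stated.

\subsection{Heights}

Every integer~$s$ can be written in exactly one way as $\omega + im$ with
$\omega\in\Omega$ and $i\in\mathbb Z$. We define its \emph{height} as:
\[\nu(s) = \ord_T(\omega) + i.\]
Thus $\nu(s+m) = \nu(s)+1$. Since $\omega\ge\ord_T(\omega)\,m$, we also have
$s\ge\nu(s)\,m$.

\begin{lemma} \label{lem:height}
Let $T$ be a base.
\begin{enumerate}
\item If $s\in T$, then $\nu(s) = \ord_T(s)$.
\item For all integers $s$ and $s'$, we have $\nu(s+s')\ge\nu(s)+\nu(s')$.
\item For every $d\ge0$, exactly $m$ integers have height~$d$. Among them,
$\alpha(0)+\dots+\alpha(d)$ lie in~$T$ and the others are gaps.
\end{enumerate}
\end{lemma}

\begin{proof}
The first point follows from the definition of a base, by induction on~$i$.

For the second, adding~$m$ to $s$ or to~$s'$ raises both sides by~$1$, so we
may assume that $s$ and $s'$ lie in~$T$. The inequality then holds because two
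sums of generators can be concatenated.

For the third, the only integer of height~$d$ in the class of $\omega\in\Omega$
is $\omega + (d-\ord_T(\omega))m$. It lies in~$T$ if and only if
$\ord_T(\omega)\le d$.
\end{proof}

In particular, a base satisfies $H_T(d) = \alpha(0)+\dots+\alpha(d)$.

\section{Collision-free bases} \label{sec:bases}

\subsection{Definition}

The following notion is adapted from \cite[Section~3.1]{bacher}.

\begin{definition}
A base $T$ with $\ell\ge2$ generators is \emph{collision-free up to~$h$} if, for
every $d\le h$, the $\binom{\ell+d-1}{d}$ sums of $d$ generators are pairwise
distinct and have order~$d$.
\end{definition}

In this case, the generators form a $B_h$~set. Since every element of order~$d$
is a sum of $d$ generators, the condition amounts to
$H_T(d) = \binom{\ell+d-1}{d}$ for $d\le h$. Taking differences, it is
equivalent to:
\begin{equation}\label{cf}
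\alpha(d) = \binom{\ell+d-2}{d}\qquad\text{for } 0\le d\le h.
\end{equation}

\subsection{The base $T_u$}

Let $u\ge1$ be an integer. Define:
\[v = 2u+1,\qquad m = 3u^2+3u+1,\qquad T_u = \langle m,\ m+u,\ m+v\rangle.\]
As $u$ and $v$ are coprime and less than~$m$, this is a numerical semigroup with
three generators and multiplicity~$m$. Its structure is described by the
L-shaped region:
\[L = \bigl\{(j,k)\in\mathbb Z^2 \bigm| 0\le j\le 2u,\ \ 0\le k\le 2u,\ \
j<u\text{ or }k\le u\bigr\}.\]
This region has $(2u+1)(u+1)+u^2 = m$ points, all of which satisfy $j+k\le 3u$.

\begin{proposition} \label{prop:Tu}
Every integer $s$ has a unique expression:
\begin{equation}\label{normal}
s = dm+ju+kv\qquad\text{with } d\in\mathbb Z \text{ and } (j,k)\in L.
\end{equation}
The semigroup $T_u$ is a base. We have $\nu(s) = d$, and $s\in T_u$ if and only
if $j+k\le d$. Moreover:
\begin{equation}\label{alpha}
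\alpha(d) = \begin{cases}
d+1&\text{if } 0\le d\le 2u,\\
6u+1-2d&\text{if } 2u< d\le 3u,\\
0&\text{if } d>3u.
\end{cases}
\end{equation}
In particular, $T_u$ is collision-free up to~$2u$.
\end{proposition}

Descriptions of this kind are classical for three
generators~\cite{herzog,rodseth}; we include a proof for completeness. The
choice of~$m$ is not new either. With $h=2u$, we have
$m = \binom{h+2}{2}+u^2$, which is the equality case of the lattice packing
bound for $B_h$~sets used in \cite[Section~4.2]{bacher} (see
also~\cite{kovacevic-tan}). The number of classes missed by the short sums is
thus as small as possible.

\begin{proof}
Call \emph{representation} of~$s$ any triple of integers $(d,j,k)$ with
$j,k\ge0$ and $s = dm+ju+kv$. Every integer has one, since $u$ and $v$ are
coprime. The identities $u^2+(u+1)v = m$ and $v^2 = m+(u+1)u$ show that each of
the following moves turns a representation of~$s$ into another one:
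\begin{align*}
(d,j,k)&\mapsto(d,\ j-v,\ k+u)&&\text{if } j\ge v,\\
(d,j,k)&\mapsto(d+1,\ j+u+1,\ k-v)&&\text{if } k\ge v,\\
(d,j,k)&\mapsto(d+1,\ j-u,\ k-u-1)&&\text{if } j\ge u\text{ and }k\ge u+1.
\end{align*}
Some move applies whenever $(j,k)\notin L$. Every move lowers $j+k$ and none
lowers~$d$. Therefore, any representation $(d',j',k')$ of~$s$ leads to one of
the form~\eqref{normal} with:
\begin{equation}\label{reduce}
d\ge d'\qquad\text{and}\qquad j+k\le j'+k'.
\end{equation}
It follows that the numbers $ju+kv$ for $(j,k)\in L$ meet every class
modulo~$m$. As $L$ has $m$ points, they meet each class once, so the
expression~\eqref{normal} is unique.

An integer $s$ is a sum of $d'$ generators of~$T_u$ if and only if it has a
representation $(d',j',k')$ with $j'+k'\le d'$. In that case, \eqref{reduce}
gives $j+k\le d'\le d$. Conversely, if $j+k\le d$, then \eqref{normal} writes
$s$ as a sum of $d$ generators. Hence $s\in T_u$ if and only if $j+k\le d$, and
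then $\ord_{T_u}(s) = d$.

Adding $m$ raises $d$ by~$1$ and leaves $(j,k)$ unchanged, so $T_u$ is a base.
Its Ap\'ery set consists of the integers with $d = j+k$. This shows that
$\nu(s) = d$ for every integer~$s$ and that $\alpha(d)$ is the number of points
of~$L$ with $j+k = d$.

If $d\le 2u$, all $d+1$ pairs of non-negative integers with sum~$d$ lie in~$L$.
If $2u<d\le 3u$, the region has $3u-d+1$ such points with $k\le u$ and $3u-d$
with $k>u$. This gives~\eqref{alpha}, and the last claim follows
from~\eqref{cf}.
\end{proof}

\section{Hilbert functions} \label{sec:hilbert}

\subsection{Covering sets}

In this section, $T$ is any base with $\ell$ generators and multiplicity~$m$.
Fix an integer $\delta\ge1$ and a set $W$ of gaps of height $\delta+1$. The
elements of~$W$ are at least $(\delta+1)m$, so $T$ and $W$ together generate a
numerical semigroup of multiplicity~$m$. We denote it by $T[W]$. Heights and
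gaps always refer to~$T$.

\begin{definition}
Let $n\ge1$. We say that $W$ \emph{covers at level~$n$} if every gap of height
$n+\delta$ is the sum of one element of~$W$ and $n-1$ generators of~$T$.
\end{definition}

\begin{theorem} \label{thm:H}
The semigroup $S = T[W]$ has embedding dimension $\ell+|W|$. If $W$ covers at
level~$n_0$, then for every $n\ge n_0$:
\begin{equation}\label{H}
H_S(n) = m-\alpha(n+1)-\dots-\alpha(n+\delta).
\end{equation}
\end{theorem}

To cover at level~$1$, the set $W$ must contain every gap of height $\delta+1$.
The semigroup~\eqref{mt} is of this type, with $T = \langle13,19,24\rangle$ and
$\delta=1$. The construction in~\cite{ost} also uses a long list of generators
that have height~$2$ in our terms. The idea of lowering sums of small
generators by multiples of~$m$ thus comes from earlier examples. What we add is
that, at a high level, a very small set~$W$ can do the same work.

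\begin{proof}
The generators of $T$ have height~$1$ and the elements of $W$ have height
$\delta+1$. Suppose that $s$ is a sum of $t$ terms, of which $r$ are in~$W$ and
the others are generators of~$T$. By Lemma~\ref{lem:height}, we have:
\begin{equation}\label{key}
\nu(s)\ge t+r\delta.
\end{equation}

If $s$ is a generator of~$T$, this forces $t=1$. If $s\in W$, then $r\ge1$
because $s$ is a gap, and again $t=1$. Therefore, the generators of~$T$ and the
elements of~$W$ form the minimal generating set of~$S$.

We now compute orders in~$S$, distinguishing three cases.
\begin{itemize}
\item Let $s\in T$. Then \eqref{key} gives
$\ord_S(s)\le\nu(s) = \ord_T(s)\le\ord_S(s)$, so $\ord_S(s) = \nu(s)$.
\item Let $s\in S$ be a gap with $\nu(s)<n_0+\delta$. Every expression of~$s$
has $r\ge1$, so \eqref{key} gives $\ord_S(s)\le\nu(s)-\delta<n_0$.
\item Let $s$ be a gap with $\nu(s) = n_0+\delta+i$, where $i\ge0$. Then $s-im$
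is a gap of height $n_0+\delta$, so it is a sum of $n_0$ generators of~$S$ by
the covering hypothesis. Hence $s\in S$ and
$\ord_S(s)\ge n_0+i = \nu(s)-\delta$. The reverse inequality holds as in the
previous case, so $\ord_S(s) = \nu(s)-\delta$.
\end{itemize}
For $n\ge n_0$, the elements of order~$n$ in~$S$ are thus the elements of~$T$
of height~$n$ together with all the gaps of height $n+\delta$. By
Lemma~\ref{lem:height}, their number is:
\[\sum_{d\le n}\alpha(d)+\Bigl(m-\sum_{d\le n+\delta}\alpha(d)\Bigr),\]
which is~\eqref{H}.
\end{proof}

\subsection{Collision-free case}

According to~\eqref{H}, the Hilbert function of $T[W]$ goes down where $\alpha$
goes up. This is exactly what the absence of collisions provides.

\begin{corollary} \label{cor:decrease}
Assume that $\ell\ge3$, that $T$ is collision-free up to~$h$ and that $W$ covers
at level~$n_0$. Then the Hilbert function of $S = T[W]$ decreases at every
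level~$n$ with $n_0<n\le h-\delta$. If $\ell=3$, we have:
\begin{equation}\label{linear}
H_S(n) = m-\delta n-\frac{\delta(\delta+3)}{2}\qquad\text{for }
n_0\le n\le h-\delta.
\end{equation}
\end{corollary}

\begin{proof}
For $n>n_0$, Theorem~\ref{thm:H} gives
$H_S(n-1)-H_S(n) = \alpha(n+\delta)-\alpha(n)$. By~\eqref{cf}, the function
$\alpha$ is strictly increasing on $[0,h]$ when $\ell\ge3$, which proves the
first claim. If $\ell=3$, then $\alpha(d) = d+1$ on this interval, and
substituting in~\eqref{H} gives~\eqref{linear}.
\end{proof}

\section{Families with decreasing Hilbert function} \label{sec:families}

It remains to find a small set that covers before the first collision occurs.
Let $p\ge2$ and $1\le\delta\le p-1$ be integers. We use the base $T_u$ with:
\[u = 3p-1,\qquad v = 6p-1,\qquad m = 27p^2-9p+1.\]
It is collision-free up to $6p-2$. Let $W(p,\delta)$ consist of the three
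integers:
\[(\delta+1)m+3pu,\qquad(\delta+1)m+2p(u+v),\qquad(\delta+1)m+3pv.\]

\subsection{The case $e=6$}

\begin{lemma} \label{lem:cover}
The elements of $W(p,\delta)$ are three distinct gaps of~$T_u$ of height
$\delta+1$. This set covers at level $5p-2$.
\end{lemma}

In terms of the region~$L$, the lemma says that three translates of a triangle
contain every point far enough from the origin (Figure~\ref{fig:cover}).

\begin{proof}
The three integers are of the form $(\delta+1)m+j_0u+k_0v$, where $(j_0,k_0)$
is one of:
\[A = (3p,0),\qquad B = (2p,2p),\qquad C = (0,3p).\]
These are distinct points of~$L$, because $3p\le 2u$ and $2p\le u$. They satisfy
$j_0+k_0\ge 3p>\delta+1$, so the first claim follows from
Proposition~\ref{prop:Tu}.

Let $n_0 = 5p-2$ and let $s$ be a gap of height $n_0+\delta$. By
Proposition~\ref{prop:Tu}, we have $s = (n_0+\delta)m+ju+kv$ with $(j,k)\in L$
and $j+k>n_0+\delta$. In particular, $j+k\ge 5p$. We claim that one of the
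points $A$, $B$, $C$ satisfies:
\begin{equation}\label{triangle}
j\ge j_0,\qquad k\ge k_0,\qquad(j-j_0)+(k-k_0)\le 5p-3.
\end{equation}
There are three cases.
\begin{itemize}
\item If $j\ge 2p$ and $k\ge 2p$, we take~$B$. Indeed, we have
$j+k-4p\le 3u-4p = 5p-3$.
\item If $k\le 2p-1$, we take~$A$. Indeed, we have $j\ge 5p-k>3p$. Since
$j\le 2u = 6p-2$, we also have $j+k-3p\le 5p-3$.
\item If $j\le 2p-1$, we take~$C$, by the same computation with $j$ and $k$
exchanged.
\end{itemize}
Let $w$ be the element of $W(p,\delta)$ attached to this point. Then:
\[s-w = (n_0-1)m+(j-j_0)u+(k-k_0)v.\]
As $n_0-1 = 5p-3$, the inequalities~\eqref{triangle} show that this is a sum of
$n_0-1$ generators of~$T_u$.
\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{minipage}{0.5\textwidth}
\begin{verbatim}
k=10  c c c c b
   9  . c c c b
   8  . . c c b
   7  . . . c b
   6  C . . . b
   5  . . . . . b b b b b b
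   4  . . . . B . b b b b b
   3  . . . . . . . a a a a
   2  . . . . . . . . a a a
   1  . . . . . . . . . a a
   0  . . . . . . A . . . a
    j=0 1 2 3 4 5 6 7 8 9 10
\end{verbatim}
\end{minipage}
\end{center}
\caption{The region $L$ for $p=2$ and $\delta=1$, so $u=5$, $v=11$ and $m=91$.
The $36$ lowercase letters are the points with $j+k\ge10$, that is, the gaps of
height~$9$. Each one is reached from the matching capital letter in at most $7$
steps up or to the right.}
\label{fig:cover}
\end{figure}

Define $S(p,\delta) = T_u[W(p,\delta)]$.

\begin{theorem} \label{thm:six}
For $p\ge2$ and $1\le\delta\le p-1$, the numerical semigroup $S(p,\delta)$ has
embedding dimension~$6$. Its Hilbert function satisfies:
\[H(n) = m-\delta n-\frac{\delta(\delta+3)}{2}\qquad\text{for }
5p-2\le n\le 6p-2-\delta.\]
Thus, it decreases by exactly $\delta$ at each of the $p-\delta$ levels
$5p-1,\dots,6p-2-\delta$.
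\end{theorem}

\begin{proof}
The embedding dimension is given by Theorem~\ref{thm:H}. The formula is
Corollary~\ref{cor:decrease}, with $h = 6p-2$ from Proposition~\ref{prop:Tu} and
$n_0 = 5p-2$ from Lemma~\ref{lem:cover}.
\end{proof}

The first member of the family is
$S(2,1) = \langle 91,96,102,212,246,248\rangle$. Its elements of order~$8$ are
the $45$ sums of eight numbers among $91$, $96$ and~$102$, together with the $36$
gaps of height~$9$. At order~$9$, there are $55$ sums but only $25$ gaps of
height~$10$. From~\eqref{alpha} and~\eqref{H}, its Hilbert function from
level~$8$ on is:
\[81,\ 80,\ 82,\ 84,\ 86,\ 88,\ 90,\ 91,\ 91,\ \dots\]
Further members are listed in Table~\ref{tab:examples}. If $p$ is even and
$\delta = p/2$, the Hilbert function falls by a total of $p^2/4 > m/108$. The
loss can therefore be a fixed fraction of the multiplicity.

\begin{table}[ht]
\centering
\begin{tabular}{cclcl}
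$p$&$\delta$&$S(p,\delta)$&levels&values of $H$\\\hline
2&1&$\langle91,96,102,212,246,248\rangle$&8, 9&81, 80\\
3&1&$\langle217,225,234,506,584,587\rangle$&13, 14, 15&202, 201, 200\\
3&2&$\langle217,225,234,723,801,804\rangle$&13, 14&186, 184\\
4&2&$\langle397,408,420,1323,1463,1467\rangle$&18, 19, 20&356, 354, 352
\end{tabular}
\caption{Some semigroups given by Theorem~\ref{thm:six}.}
\label{tab:examples}
\end{table}

\subsection{The case $e\ge7$}

A covering set still covers after it is enlarged, and formula~\eqref{H} does not
involve~$W$. This gives every higher embedding dimension at no cost.

\begin{theorem} \label{thm:all}
Let $e\ge6$, $\delta\ge1$ and $N\ge1$ be integers. There are infinitely many
numerical semigroups of embedding dimension~$e$ whose Hilbert function decreases
by exactly~$\delta$ at each of $N$ consecutive levels.
\end{theorem}

\begin{proof}
Take any $p\ge\max(\delta+N,e)$. By Lemma~\ref{lem:height} and~\eqref{alpha},
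the number of gaps of~$T_u$ of height $\delta+1$ is:
\[m-\binom{\delta+3}{2}\ \ge\ 27p^2-9p+1-\binom{p+2}{2}\ \ge\ p\ \ge\ e.\]
We can therefore choose a set $W$ of $e-3$ such gaps that contains
$W(p,\delta)$. By Lemma~\ref{lem:cover}, it covers at level $5p-2$. By
Theorem~\ref{thm:H} and Corollary~\ref{cor:decrease}, the semigroup $T_u[W]$ has
embedding dimension~$e$, and its Hilbert function decreases by~$\delta$ at
$p-\delta\ge N$ consecutive levels. Different values of~$p$ give different
multiplicities.
\end{proof}

For example, the integers $197$, $203$ and $209$ are gaps of~$T_5$ of
height~$2$. Adjoining one, two or three of them to $S(2,1)$ gives semigroups of
embedding dimension $7$, $8$ and~$9$, all with $H(8) = 81$ and $H(9) = 80$.

\subsection{The cases $e=4$ and $e=5$}

Together with Elias's theorem~\cite{elias}, Theorem~\ref{thm:six} shows that the
least embedding dimension of a numerical semigroup with decreasing Hilbert
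function is $4$, $5$ or~$6$. We do not know which. It is shown in~\cite{ddm}
that an example with $e\le5$ cannot decrease at level~$2$ and must have
multiplicity at least~$9$.

Corollary~\ref{cor:decrease} would give an example with $e=5$ from a
three-generated base with a covering set of two elements, or from a
four-generated base with a covering set of one element, provided that
$n_0<h-\delta$. We have neither found such a base nor proved that none exists.

\end{document}
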